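# Brans-Dicke theory without symmetry: stability of the de Sitter state and the emergence of the ΛCDM model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The late-time dynamics of the Brans-Dicke theory with an arbitrary smooth potential and barotropic matter, $0\le w\le 1/3$, is investigated without symmetry assumptions and without linearization. For every $\omega\neq-3/2$ we prove that the condition which makes the de Sitter state a sink of the Friedmann equations also makes it nonlinearly stable in the full theory. For dust, every world line asymptotically follows an exact Friedmann solution. The agreement is guaranteed through the order $a^{-3}$ of the matter term if and only if the mass of the scalar field satisfies $m_*^2>2H_*^2$. In this range we compute the Hubble function through that order and find a nonlinear contribution to the emergent dark matter density.

## I. Introduction

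The ΛCDM model accounts well for the astronomical data [1], but it does not explain its dark sector. It is therefore natural to ask whether it arises as a late-time regime of another theory of gravity, such as the Brans-Dicke theory [2].

Hrycyna and Szydłowski [3] studied this question for flat Friedmann-Robertson-Walker (FRW) models. They found when the de Sitter critical point is linearly stable. From the linearized solutions they obtained a Hubble function of the ΛCDM type, with additional scalar modes and the matter density $\Omega_M=(1-\frac{16}{3\delta})\Omega_m$, where $\delta$ is fixed by the potential. This function was later fitted to data [4], and the generality of the attractor was disputed [5]. Other work treats homogeneous models [6,7], or series expansions of inhomogeneous ones [8].

In general relativity, stability without symmetry is known in vacuum [9], for a scalar field with a potential [10], for fluids with $0<w\le1/3$ [11], and for dust [12,13]. Through the Einstein frame, Ringström's theorem [10] covers the Brans-Dicke theory with $\omega>-3/2$ and no matter. The emergence of the ΛCDM model, however, depends on matter that is a source for the scalar field. We know of no stability theorem without symmetry for that system.

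In this paper we prove such a theorem (Theorem 1). We then determine the Hubble function measured along each dust world line of an inhomogeneous solution (Theorem 2). There are two regimes. For $m_*^2>2H_*^2$ it is that of an FRW model through the order of the matter term. For $m_*^2\le2H_*^2$, gradients of the scalar field can decay as slowly as the matter, or more slowly.

The gauge we use comes from [10,11], and the treatment of the derivative loss for dust follows Hadžić and Speck [12]. The device of letting high derivatives grow and interpolating is borrowed from work on big bang singularities [14]. Theorem 2 is a rigorous late-time form of the separate universe picture [15].

## II. The Brans-Dicke cosmology without symmetry

We start from the Jordan frame action

$$
S=\int d^4x\sqrt{-g}\Big\{\phi R-\frac{\omega}{\phi}\nabla^\alpha\phi\nabla_\alpha\phi-2V(\phi)\Big\}+16\pi S_m ,
$$

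with $V$ smooth and $\kappa\equiv\omega+\frac32\ne0$. The matter is a fluid, $T_{\mu\nu}=(1+w)\rho u_\mu u_\nu+w\rho g_{\mu\nu}$, with $\rho>0$ and constant $0\le w\le\frac13$. The field equations are $\nabla^\mu T_{\mu\nu}=0$ and

$$
\begin{aligned}
R_{\mu\nu}&=\frac{8\pi}{\phi}\Big(T_{\mu\nu}-\frac12g_{\mu\nu}T\Big)+\omega\frac{\nabla_\mu\phi\nabla_\nu\phi}{\phi^2}+\frac{\nabla_\mu\nabla_\nu\phi}{\phi}+g_{\mu\nu}\frac{2V+\Box\phi}{2\phi},\\
\kappa\,\Box\phi&=\phi V'-2V+4\pi T .
\end{aligned}\tag{1}
$$

A de Sitter state is a value $\phi_*>0$ with $\phi_*V'(\phi_*)=2V(\phi_*)>0$. We choose units in which $H_*^2=V(\phi_*)/3\phi_*=1$ and put

$$
\psi=\ln(\phi/\phi_*),\qquad U(\psi)=\phi_*V(\phi)/\phi^2 ,
$$

so that $U(0)=3$ and $U'(0)=0$. The parameter of [3] is $\delta=\frac{16}{3}(1-2VV''/V'^2)|_{\phi_*}=-\frac89U''(0)$. We define

$$
\mu=\frac{m_*^2}{H_*^2}=\frac{U''(0)}{\kappa}=-\frac94\,\frac{\delta}{3+2\omega},\qquad \mu_3=\frac{U'''(0)}{\kappa}.
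$$

Throughout we assume $\mu>0$, which is the linear stability condition of [3]. The roots of $l^2+3l+\mu=0$ and the slowest decay rate are

$$
l_\pm=-\tfrac32\pm\sqrt{\tfrac94-\mu},\qquad \nu=-\operatorname{Re}l_+\in(0,\tfrac32].
$$

In terms of $\tilde g=e^\psi g$ and $\tilde T_{\mu\nu}=8\pi T_{\mu\nu}/\phi$, Eqs. (1) become

$$
\tilde R_{\mu\nu}=\kappa\,\partial_\mu\psi\,\partial_\nu\psi+U\tilde g_{\mu\nu}+\tilde T_{\mu\nu}-\tfrac12\tilde g_{\mu\nu}\tilde T,\qquad \kappa\,\tilde\Box\psi=U'+\tfrac12\tilde T .\tag{2}
$$

The sign of $\kappa$ will not matter.

Space is a torus $\mathbb T^3$, and we impose the gauge

$$
\tilde\Box t=-3,\qquad\tilde\Box x^i=0.\tag{3}
$$

Let $\lambda=\ell e^{-t}$ with a constant $0<\ell\le1$. Components will refer to the frame $e_0=\partial_t$, $e_i=\lambda\partial_i$, for which $[e_0,e_i]=-e_i$. We introduce the variables

$$
G_{ab}=\tilde g(e_a,e_b),\qquad \Phi=(G_{ab}-\eta_{ab},\psi),\qquad P_a=e_a\Phi,\qquad v^i=u^i/u^0,
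$$

$$
8\pi\rho/\phi_*=\sigma e^{\zeta},\qquad\sigma=\sigma_0e^{-3(1+w)t},\qquad Y=(\Phi,P,v,\zeta,\sigma),
$$

where $\sigma_0>0$ is a constant. The point $Y=0$ is de Sitter space carrying a comoving test fluid, and it satisfies (3). Below, $F$ stands for various smooth functions that vanish at the origin and do not depend on $t$ or $\ell$.

Put $Z^\mu=\tilde g^{\alpha\beta}\tilde\Gamma^\mu_{\alpha\beta}-3\delta^\mu_0$, and replace $\tilde R_{\mu\nu}$ in (2) by $\tilde R_{\mu\nu}-\tilde\nabla_{(\mu}Z_{\nu)}$. The frame absorbs all powers of $\lambda$, and the result is $G^{ab}e_ae_b\Phi=F(Y)$. Its symmetric hyperbolic form is

$$
\begin{gathered}
e_0\Phi=P_0,\qquad G^{ij}(e_0P_j-e_jP_0)=-G^{ij}P_j,\\
-G^{00}e_0P_0-2G^{0i}e_iP_0-G^{ij}e_iP_j=F(Y).
\end{gathered}\tag{4}
$$

The velocity $u^a$ is a function of $(\Phi,v)$, and the vectors $J^a_i=\partial u^a/\partial v^i$ are orthogonal to it. For $w>0$, projecting the fluid equations on $u$ and $J_i$ gives the symmetric hyperbolic system

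$$
\begin{aligned}
\tfrac{w}{1+w}u^ae_a\zeta+wJ^a_ie_av^i&=F(Y),\\
(1+w)\,g(J_i,J_j)\,u^ae_av^j+wJ^a_ie_a\zeta&=F(Y).
\end{aligned}\tag{5}
$$

For dust, with $\mathcal D=e_0+v^ie_i$, the geodesic and continuity equations are

$$
\mathcal Dv^i=F(\Phi,P,v),\qquad \mathcal D\zeta=-e_iv^i+F(\Phi,P,v).\tag{6}
$$

We use the standard local theory of quasilinear symmetric hyperbolic [16] and Leray hyperbolic [17] systems in the following form. Smooth data on $\mathbb T^3$ have a unique smooth solution for a short time. If a smooth solution exists on a compact time interval, then $C^\infty$-close data have $C^\infty$-close solutions on that interval.

This applies directly to (4) and (5). For dust, apply $\mathcal D$ to the wave equation and use (6). The principal operators for $(\Phi,v,\zeta)$ are then $\mathcal DG^{ab}e_ae_b$, $\mathcal D$ and $\mathcal D$. They are strictly hyperbolic because $u$ is timelike. The system is of Leray type, with indices $(3,2,1)$ for the unknowns and $(0,1,0)$ for the equations, as for Einstein-dust [17,18]. The undifferentiated wave equation holds if it holds initially.

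The matter and scalar equations give $\tilde\nabla^\mu\tilde T_{\mu\nu}=-\frac12\tilde T\partial_\nu\psi$ and make the total energy-momentum tensor in (2) divergence free. By the Bianchi identity, $Z^\mu$ obeys a linear homogeneous wave equation. We choose the initial time derivatives of the lapse and shift so that $Z^\mu=0$, and the constraints then give $\partial_tZ^\mu=0$. Hence $Z^\mu\equiv0$, and we have a solution of (1) and (3).

### A. Stability of the de Sitter state

We write $\|\cdot\|_s$ for the $H^s(\mathbb T^3)$ norm built from the $\partial_i$. Constants denoted by $C$, $C_s$, $c$ and $c_0$ are independent of $\ell$.

*High derivatives.* We first show that there are $\epsilon_0$ and $c_0$, **independent of $s$**, such that a solution with $\|Y\|_4\le\epsilon\le\epsilon_0$ on $[0,T)$ satisfies

$$
\|Y(t)\|_s\le C_s\,e^{(c_0+C_s\epsilon)t}\,\|Y(0)\|_{s+1}\qquad\text{for all }s\ge4.\tag{7}
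$$

For $w>0$ the system has the form $\mathcal A^a(Y)e_aY=F(Y)$, with $\mathcal A^a$ symmetric and $\mathcal A^0$ positive. Consider the energy

$$
\mathcal E_s=\sum_{|I|\le s}\int\partial^IY\cdot\mathcal A^0\,\partial^IY .
$$

The linear part of $(\mathcal A^0)^{-1}F$ has constant coefficients, so it contributes at most $2c_0\mathcal E_s$ to $d\mathcal E_s/dt$, with $c_0$ independent of $s$. The other terms come from $e_a\mathcal A^a$, from commutators and from the nonlinear remainder. Since $\lambda\le1$, the Moser inequalities bound them by $C_s\|Y\|_{C^1}\mathcal E_s$. This proves (7).

For dust, put $W=\mathcal DP$, $X=(Y,W,e_jv^i)$ and $Q=(e_iP_a)$. Applying $\mathcal D$ to the equations $\mathcal A^ae_aP=F$ in (4), and $e_j$ to the first equation in (6), gives

$$
\begin{aligned}
\mathcal A^ae_aW&=\mathcal DF-(\mathcal D\mathcal A^a)e_aP+\mathcal A^a[e_a,\mathcal D]P,\\
\mathcal D(e_jv)&=e_jF(\Phi,P,v)-[e_j,\mathcal D]v .
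\end{aligned}
$$

Here $[e_j,\mathcal D]=e_j+(e_jv^i)e_i$ and $[e_0,\mathcal D]=(e_0v^i-v^i)e_i$. By (6), $\mathcal DY$ is a function of $X$. Writing $e_0=\mathcal D-v^ie_i$ on the right-hand sides, we see that $X$ obeys a symmetric hyperbolic system with source $F(X,Q)$.

It remains to bound $Q$. Equations (4) express both $e_iP_0$ and $\sum_ie_iP_i$ in the form $F(X)+f(Y)Q$ with $f(0)=0$. Because $P_j=e_j\Phi$, integration by parts gives $\sum_{ij}\|e_iP_j\|_s^2=\|\sum_ie_iP_i\|_s^2$. We also have

$$
\|fQ\|_s\le\|f\|_\infty\|Q\|_s+C_s\big(\|\partial f\|_\infty\|Q\|_{s-1}+\|f\|_s\|Q\|_\infty\big)
$$

and $\|Q\|_{s-1}\le C_s\|X\|_s$. The first term on the right can be absorbed for an $\epsilon_0$ independent of $s$. Thus $\|Q\|_s\le(C+C_s\epsilon)\|X\|_s$, with $C$ independent of $s$.

Since $\|(X,Q)\|_{C^1}\le C\epsilon$ and $\|X(0)\|_s\le C_s\|Y(0)\|_{s+1}$, the energy argument applied to $X$ proves (7) for dust. In particular, a solution continues smoothly for as long as $\|Y\|_4\le\epsilon_0$.

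*Low derivatives.* We now use the unreduced equations. Let $N$, $\beta=b^ie_i$ and $n$ be the lapse, shift and future unit normal of $\tilde g$. Let $D$ be the induced connection, $K^i{}_j$ the expansion tensor of $n$, and $\Theta=K^i{}_i$. With $\gamma_{ij}=G_{ij}$ and $\sqrt\gamma=(\det\gamma_{ij})^{1/2}$, define

$$
\Pi=n(\psi),\quad B^i=\frac{\sqrt\gamma\,b^i}{N},\quad p_i=e^{\frac{w\zeta}{1+w}}g(u,e_i),\quad e^q=e^{\frac{\zeta}{1+w}-2\psi}N\sqrt\gamma\,u^0 .
$$

The $3+1$ form of (2), the gauge (3) and the fluid equations give

$$
\begin{aligned}
\partial_t\sigma&=-3(1+w)\sigma,\\
\partial_t\psi&=N\Pi+\{b^ie_i\psi\},\\
\partial_t\Pi&=-N\Theta\Pi-\tfrac N\kappa\big(U'+\tfrac12\tilde T\big)+\{b^ie_i\Pi+D^i(ND_i\psi)\},\\
\partial_tK^i{}_j&=-N\big(\Theta K^i{}_j-U\delta^i_j-\mathcal T^i{}_j\big)\\
&\quad+\{\mathcal L_\beta K^i{}_j+D^iD_jN-N\,{}^{(3)}\!R^i{}_j+\kappa ND^i\psi D_j\psi\},\\
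\partial_tN&=N^2\Theta-3N^3+\{b^ie_iN\},\\
\partial_tB^i&=-2B^i-\{e_j(N\sqrt\gamma\,G^{ij})\},
\end{aligned}\tag{8}
$$

$$
\begin{aligned}
\partial_t\gamma_{ij}&=2\gamma_{ik}(NK^k{}_j-\delta^k_j)+\{b^ke_k\gamma_{ij}+\gamma_{kj}e_ib^k+\gamma_{ik}e_jb^k\},\\
\partial_tq&=-\{e^{-q}e_i(e^qv^i)\},\\
\partial_tp_i&=-(1-3w)p_i+\Big\{-v^je_jp_i+\frac{e^{\frac{w\zeta}{1+w}}}{u^0}\Big(\tfrac12u^au^be_ig_{ab}-\tfrac{w}{1+w}e_i\zeta\Big)\Big\}.
\end{aligned}\tag{9}
$$

Here $g_{ab}=e^{-\psi}G_{ab}$, and $\mathcal T$ is the spatial part of $\tilde T_{\mu\nu}-\frac12\tilde g_{\mu\nu}\tilde T$. Both $\mathcal T$ and $\tilde T$ are proportional to $\sigma$. The last two equations are $\nabla_\mu(\rho^{1/(1+w)}u^\mu)=0$ and $u^\mu\partial_{[\mu}(\rho^{w/(1+w)}u_{\nu]})=0$.

Write $y=(y_0,y_1)$, where

$$
y_0=(\gamma-\mathbb 1,\,q,\,p),\qquad y_1=(\sigma,\psi,\Pi,K-\mathbb 1,N-1,B).
$$

Near the origin $y$ is a smooth function of $Y$. Conversely, $(\Phi,v,\zeta)$ is a smooth function of $y$, and by (8) and (9) $P$ is a smooth function of $(y,e_iy)$. Hence $\|y\|_s\le C_s\|Y\|_s$ and $\|Y\|_4\le C\|y\|_5$.

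Let $\mathcal R$ denote the terms in braces. Each is a smooth function of $y$ multiplied by $e_iy$, $e_iy\,e_jy$ or $e_ie_jy$. For small $\|y\|_6$ it follows that $\|\mathcal R\|_6\le C\lambda\|y\|_8$.

The remaining terms in (8) vanish when $y_1=0$, whatever the value of $y_0$. Therefore

$$
\partial_ty_1=My_1+\mathcal N+\mathcal R,\qquad\|\mathcal N\|_6\le C\|y\|_6\|y_1\|_6 .\tag{10}
$$

The linearization matrix $M$ is block triangular in the order of (8). Its eigenvalues are $-3(1+w)$ for $\sigma$, $l_\pm$ for $(\psi,\Pi)$, $-6$ and $-3$ for the trace and trace-free parts of $K$, $-3$ for $N$, and $-2$ for $B$. So $|e^{Mt}|\le Ce^{-2ct}$ for some $0<c\le\frac14$.

*Global existence.* Fix $s>8$ so large that $\theta=2/(s-6)$ satisfies $\theta(c_0+1)\le\frac12$. Let $\|Y(0)\|_{s+1}\le\varepsilon$, and suppose that $\|y\|_6\le L\varepsilon$ on $[0,T)$ with $L\ge1$. If $L\varepsilon$ is small, (7) and interpolation give

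$$
\|\mathcal R\|_6\le C\lambda\,\|y\|_6^{1-\theta}\|y\|_s^\theta\le CL^{1-\theta}\varepsilon\,e^{-t/2}.
$$

Duhamel's formula for (10), with $\mathcal N$ absorbed on the left, gives $\|y_1\|_6\le CL^{1-\theta}\varepsilon e^{-ct}$. Integrating (9) and using $1-3w\ge0$, we obtain $\|y\|_6\le CL^{1-\theta}\varepsilon$.

The constant $C$ does not depend on $L$. We choose $L$ with $CL^{-\theta}\le\frac12$, and then take $\varepsilon\le\varepsilon_1$ with $\varepsilon_1$ small and independent of $\ell$. The assumed bound is improved, so the solution exists for all $t\ge0$ and

$$
\|y\|_6\le C\varepsilon,\qquad\|y_1\|_6\le C\varepsilon e^{-ct}.\tag{11}
$$

By (9), $\gamma$ converges in $H^4$.

*Decay rates.* The equation for $B$ gives

$$
\|B\|_5\le e^{-2t}\|B(0)\|_5+C\varepsilon\lambda.\tag{12}
$$

In $H^4$, the braces in the equations for $\psi$, $\Pi$ and $K$ are bounded by $C(\varepsilon\lambda^2+\lambda\|B\|_5)=O(e^{-2t})$.

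Thus $(\psi,\Pi)$ obeys a linear system with a source $O(e^{-2t})$, whose matrix tends exponentially to $\left(\begin{smallmatrix}0&1\\-\mu&-3\end{smallmatrix}\right)$. For the trace-free part $\hat K$ and the trace we have

$$
\partial_t\hat K=-N\Theta\hat K+O(e^{-2t}),\qquad\partial_t\Theta=-N(\Theta^2-3U)+O(e^{-2t}).
$$

Consequently, for every $\alpha<\nu$,

$$
\|(\psi,\Pi,\Theta-3)\|_4=O(e^{-\alpha t}),\qquad\|\hat K\|_4=O(e^{-2t}).\tag{13}
$$

*Completeness.* In the Jordan frame the normals to the slices have the expansion tensor $K_J=e^{\psi/2}(K-\frac12\Pi\mathbb 1)>0$ and an acceleration $A_J=O(e^{-t})$. Write the tangent of a future causal geodesic, with affine parameter $r$, as $En_J+X_J$ with $X_J$ spatial. Then

$$
\frac{dE}{dr}=-K_J(X_J,X_J)-E\,g(A_J,X_J)\le Ce^{-t}E^2,\qquad \frac{dt}{dr}=\frac{e^{\psi/2}E}{N}.
$$

So $E$ and $dt/dr$ are bounded. The slices are compact, so $t\to\infty$ along an inextendible causal curve, and therefore $r\to\infty$.

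*Perturbations of an FRW solution.* Consider a flat FRW solution that tends to the de Sitter state. In terms of the proper time $\tilde t$ and the scale factor $\tilde a$ of $\tilde g$, the gauge (3) reads $d(\tilde a^3/N)/d\tilde t=3\tilde a^3$. If $N=1$ on some slice, then $N$ stays positive to its future and tends to 1.

Move the origin of $t$ to a late time $t_0$, and take $\ell=1/\tilde a(t_0)$ and $\sigma_0=8\pi\rho(t_0)/\phi_*$. The initial value of $Y$ is constant in space and tends to zero as $t_0\to\infty$. Fix $t_0$ so that its $H^{s+1}$ norm is below $\varepsilon_1/2$. By continuous dependence, all data close to the FRW data on the original slice reach $t_0$ with norm below $\varepsilon_1$. We have proved the following.

**Theorem 1.** *Let $\omega\ne-\frac32$, $0\le w\le\frac13$ and $\delta/(3+2\omega)<0$. Take any slice of a flat FRW solution on $\mathbb T^3$ with $\rho>0$ and $(\phi,\dot\phi,H,\rho)\to(\phi_*,0,H_*,0)$. All smooth data that satisfy the constraints and lie in a sufficiently small $C^\infty$ neighborhood of the data on this slice have a smooth development which is future timelike and null geodesically complete.*

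*As $t\to\infty$, the rescaled spatial metric $e^{-2H_*t}g(\partial_i,\partial_j)$ converges to a Riemannian metric, and $\rho\,e^{3(1+w)H_*t}$ stays between positive constants. For every $\alpha<\nu$, uniformly in space,*

$$
|\phi-\phi_*|+|K_J-H_*\mathbb 1|=O(e^{-\alpha H_*t}).
$$

For $\delta/(3+2\omega)>0$ the de Sitter state is already a saddle among FRW models [3]. The criterion is thus sharp, apart from the degenerate case $\delta=0$.

The background need not start near the de Sitter state. Suppose that $\kappa>0$, that $\psi=0$ is the only critical point of $U$, and that $U\to\infty$ as $|\psi|\to\infty$. A standard monotonicity argument (compare [7]) then applies. With $\tilde\rho=\sigma e^{\zeta-2\psi}$, flat FRW solutions obey

$$
3\tilde H^2=\tfrac\kappa2\Pi^2+U+\tilde\rho,\qquad 2\,d\tilde H/d\tilde t=-\kappa\Pi^2-(1+w)\tilde\rho .
$$

If $\tilde H>0$, the orbit stays in a compact set, and LaSalle's principle gives $(\psi,\Pi,\tilde\rho)\to0$. So Theorem 1 applies to every flat FRW solution with $\rho>0$ and $H+\dot\phi/2\phi>0$.

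An example is $V=V_0+V_4\phi^4$ with $V_0,V_4>0$, for which $U=3\cosh2\psi$. Contrary to the conclusion of [5], the potential need not be quadratic or asymptotically quadratic.

### B. Dust matter

Let $w=0$ and consider a solution given by Theorem 1. Along a dust world line a dot denotes $u^\mu\nabla_\mu$. The local Hubble function and scale factor are defined by

$$
H=\tfrac13\nabla_\mu u^\mu=\dot a/a,\qquad\text{so that}\qquad m\equiv\frac{8\pi\rho}{3\phi_*}=m_0a^{-3}.
$$

Since $\zeta$ is bounded, $ae^{-t}$ stays between positive constants.

Let $\Sigma$ be the squared norm of the shear tensor minus that of the vorticity tensor, and put

$$
\mathcal G=\phi^{-1}\nabla_\mu\big[(g^{\mu\nu}+u^\mu u^\nu)\nabla_\nu\phi\big],\qquad \mathcal S=\frac{\Box\phi}{\phi}=\frac1\kappa\Big(e^\psi U'-\frac32e^{-\psi}m\Big).
$$

The flow is geodesic, and $\Box\phi=-\ddot\phi-3H\dot\phi+\phi\,\mathcal G$. The Raychaudhuri equation $3\dot H+3H^2+\Sigma=-R_{\mu\nu}u^\mu u^\nu$ and (1) give the exact system

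$$
\begin{aligned}
\dot H&=-H^2+\tfrac13e^\psi U-\tfrac12e^{-\psi}m-\tfrac\omega3\chi^2+H\chi+\tfrac12\mathcal S-\tfrac13(\Sigma+\mathcal G),\\
\dot\chi&=-\chi^2-3H\chi-\mathcal S+\mathcal G,\qquad\dot\psi=\chi,\qquad\dot m=-3Hm .
\end{aligned}\tag{14}
$$

When $\Sigma=\mathcal G=0$, differentiation shows that the quantity $k$ defined by

$$
H^2+H\chi-\tfrac\omega6\chi^2+\frac{k}{a^2}=\tfrac13e^\psi U+e^{-\psi}m\tag{15}
$$

is constant. The unforced solutions of (14) are therefore exactly the FRW solutions, with spatial curvature $k$.

*Size of the forcing terms.* Equations (9) and (11) first give $\|p\|_5\le C\varepsilon(1+t)e^{-t}$. Together with (12), this shows that $v$ decays exponentially. So does $g_{00}+1$, by (11). The braces in the equation for $p$ are then $O(\varepsilon\lambda e^{-ct})$ in $H^5$, and

$$
\|p\|_5+\|\partial_tp\|_5\le C\big(e^{-t}\|p(0)\|_5+\varepsilon\lambda\big).\tag{16}
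$$

Write $\tilde u=e^{-\psi/2}u=\Gamma n+\xi$, where $\xi_i=e^{\psi/2}p_i$ and $\Gamma^2=1+|\xi|^2$. Then $\xi$ and $\partial_t\xi$ are $O(e^{-t})$, while $e_i\xi=O(e^{-2t})$.

Since $\tilde\nabla_an_b=K_{ab}-n_aD_b\ln N$, the tensor $\tilde\nabla_a\tilde u_b-K_{ab}$ is $O(e^{-t})$, and its part tangent to the slices is $O(e^{-2t})$. The projection of $n$ orthogonal to $\tilde u$ is $O(e^{-t})$. By (13), the shear and vorticity of $\tilde u$ are therefore $O(e^{-2t})$. The conformal transformation only rescales these tensors, so

$$
\Sigma=O(e^{-4t}),\qquad H\to1 .
$$

Next, $\mathcal G=e^\psi\tilde\nabla_\mu[(\tilde g^{\mu\nu}+\tilde u^\mu\tilde u^\nu)\partial_\nu\psi]$. Splitting the vector in brackets into tangential and normal parts gives

$$
\begin{gathered}
\mathcal G=e^\psi\big[N^{-1}D_i(Nj^i)+n(j_\perp)+\Theta j_\perp\big],\\
j=D\psi+\big(\Gamma\Pi+\xi(\psi)\big)\xi,\qquad j_\perp=|\xi|^2\Pi+\Gamma\,\xi(\psi).
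\end{gathered}\tag{17}
$$

Each term of $\mathcal G$ contains $\psi$ or $\Pi$, or a derivative of one of them, and at least two factors of size $e^{-t}$ coming from $\xi$ or $e_i$. From (8), (13) and (16) we conclude that

$$
|\Sigma|+|\mathcal G|=O(a^{-\alpha})\qquad\text{for every }\alpha<2+\nu .\tag{18}
$$

*Comparison with an FRW solution.* Let $z=(H,\psi,\chi,m)$ and $\tau=\ln a$. Equations (14) take the form

$$
dz/d\tau=\mathcal F(z)+h(\tau),\qquad h=O(e^{-\alpha\tau}),\qquad z\to z_*=(1,0,0,0).
$$

The matrix $\mathcal J=D\mathcal F(z_*)$ has the eigenvalues $-2$, $l_\pm$ and $-3$. By increasing $\alpha$ slightly we may assume that none has real part $-\alpha$. Let $\mathcal P$ be the spectral projector on those with real part below $-\alpha$.

Put $\mathcal Q=\mathcal F(z+d)-\mathcal F(z)-\mathcal Jd-h$. Then $z+d$ solves the unforced system if

$$
d(\tau)=\int_{\tau_1}^\tau e^{\mathcal J(\tau-\tau')}\mathcal P\mathcal Q\,d\tau'-\int_\tau^\infty e^{\mathcal J(\tau-\tau')}(1-\mathcal P)\mathcal Q\,d\tau' .
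$$

Both integral operators are bounded in the norm $\sup_{\tau\ge\tau_1}e^{\alpha\tau}|\cdot|$, uniformly in $\tau_1$. On a fixed ball in this norm, the Lipschitz constant of $\mathcal Q$ in $d$ tends to zero as $\tau_1\to\infty$. The contraction principle yields an FRW solution $\bar z=z+d$ with $z-\bar z=O(a^{-\alpha})$.

*The Hubble function.* Suppose that $\mu>2$, that is $\nu>1$, and take $3<\alpha<2+\nu$. It is then enough to expand $\bar z$, and we drop the bar. We assume $\mu\ne\frac94$, so that $l_+\ne l_-$.

Put $x=d\psi/d\tau$. The eigenvalues of $\mathcal J$ show that $\psi$, $x$ and $H-1$ are $O(a^{-\nu+\eta})$ for every $\eta>0$. Cubic terms are $O(a^{-\alpha})$ because $3\nu>2+\nu$. Equation (15) gives

$$
H^2=1+\psi-x+m-ka^{-2}+\tfrac12\psi^2-\psi x+\tfrac34x^2+\tfrac\kappa6(x^2+\mu\psi^2)+O(a^{-\alpha}).\tag{19}
$$

The scalar equation is

$$
\frac{dx}{d\tau}+3x+x^2+\frac{\dot H}{H^2}x=-\frac{\mathcal S}{H^2}.
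$$

By (14) and (19), $\dot H/H^2=2x+\frac\mu2\psi+O(a^{-2})$ and $e^\psi/H^2=1+x+O(a^{-2})$. Hence

$$
\frac{d^2\psi}{d\tau^2}+3\frac{d\psi}{d\tau}+\mu\psi=\frac{3m}{2\kappa}-3x^2-\frac{3\mu}2\psi x-\frac{\mu_3}2\psi^2+O(a^{-\alpha}).\tag{20}
$$

Since $2\nu>3-\nu$, the right-hand side decays faster than both homogeneous modes. Variation of constants gives $\psi=A_+a^{l_+}+A_-a^{l_-}+O(a^{-2\nu+\eta})$, and the corresponding formula for $x$. We insert this in (20) and solve once more, using $4l^2+6l+\mu=3l(l+1)\ne0$ for $l=l_\pm$:

$$
\begin{aligned}
\psi={}&\sum_\pm\Big[A_\pm a^{l_\pm}-\frac{6l_\pm^2+3\mu l_\pm+\mu_3}{6l_\pm(l_\pm+1)}A_\pm^2a^{2l_\pm}\Big]\\
&+\Big[\frac{3m_0}{2\kappa\mu}-\Big(\frac32+\frac{\mu_3}\mu\Big)A_+A_-\Big]a^{-3}+O(a^{-\alpha}).
\end{aligned}
$$

This expansion may be differentiated once. Substituting it in (19) and using $6/(\kappa\mu)=-16/(3\delta)$, we obtain

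$$
\frac{H^2}{H_*^2}=1+\frac{\mathcal M}{a^{3}}-\frac{k}{a^{2}}+\sum_\pm\Big[(1-l_\pm)A_\pm a^{l_\pm}+\mathcal C(l_\pm)A_\pm^2a^{2l_\pm}\Big]+O(a^{-\alpha}),\tag{21}
$$

where

$$
\mathcal M=\Big(1-\frac{16}{3\delta}\Big)m_0+\Big(\frac{4\omega+15}{6}\mu-2-\frac{4\mu_3}{\mu}\Big)A_+A_-,\tag{22}
$$

$$
\mathcal C(l)=\frac{(2l-1)(6l^2+3\mu l+\mu_3)}{6l(l+1)}+\frac12-\Big(1+\frac\kappa2\Big)l+\frac34l^2 .
$$

*Optimality.* Now let $\mu<\frac94$. On the torus of side $2\pi$ take the data

$$
\begin{gathered}
N=1,\quad b=0,\quad\gamma=\mathbb 1,\quad K=\sqrt{1+\varepsilon/3}\;\mathbb 1,\\
\psi=\varepsilon\cos x^1,\quad\Pi=0,\quad p=0,\quad\sigma_0=\varepsilon .
\end{gathered}
$$

The momentum constraint holds identically. The Hamiltonian constraint reads

$$
\varepsilon e^{\zeta-2\psi}=3+\varepsilon-U(\psi)-\tfrac\kappa2\ell^2\varepsilon^2\sin^2x^1 .
$$

It determines $\zeta$, which is $O(\varepsilon)$ in every $H^s$. Thus (11) holds. By (12) and (16), $B$, $\xi$ and $\partial_t\xi$ are $O(\varepsilon\lambda)$.

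The scalar equations in (8) reduce to $\partial_t\psi=\Pi$ and $\partial_t\Pi=-3\Pi-\mu\psi+\sigma/2\kappa$, up to errors bounded in $H^4$ by

$$
C\big(\varepsilon e^{-ct}\|(\psi,\Pi)\|_4+\varepsilon^2e^{-3t}+\varepsilon\lambda^2\big).
$$

The roots $l_\pm$ are distinct, so Gronwall's inequality gives $\|(\psi,\Pi)\|_4\le C\varepsilon e^{-\nu t}$. With $\Delta=\sum_i\partial_i^2$, Eq. (17) now yields $\mathcal G=\lambda^2[\Delta\psi+O(\varepsilon^2e^{-\nu t})]$. The source $\sigma$ is constant in space and drops out of $\Delta\psi$. Duhamel's formula therefore gives

$$
\mathcal G=-\varepsilon\lambda^2\Big[\frac{(3-\nu)e^{-\nu t}-\nu e^{-(3-\nu)t}}{3-2\nu}\cos x^1+O\big((\varepsilon+\ell^2)e^{-\nu t}\big)\Big].
$$

The fraction is at least $e^{-\nu t}$. A world line starting at $x^1=0$ moves by $O(\varepsilon)$ in total. For small $\ell$ and $\varepsilon$ we thus have

$$
\mathcal G\le-\tfrac14\varepsilon\ell^2e^{-(2+\nu)t}
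$$

along it.

Suppose that some FRW solution satisfied $z-\bar z=o(a^{-2-\nu})$. Subtracting the two equations for $\chi$ and integrating over $[\tau,\tau+1]$ would give $\int\mathcal G H^{-1}d\tau=o(a^{-2-\nu})$. This contradicts the last bound, and completes the proof of our second result.

**Theorem 2.** *Let $w=0$, $\omega\ne-\frac32$ and $\mu>0$.*

*(a) On each world line of a solution given by Theorem 1, and for each $\alpha<2+\nu$, the functions $(H,\phi,\dot\phi,\rho)(a)$ agree with those of an exact FRW solution, possibly curved, up to $O(a^{-\alpha})$.*

*(b) If $\mu>2$, that is $\delta/(3+2\omega)<-\frac89$, this error can be made $o(a^{-3})$. If also $\mu\ne\frac94$, the Hubble function is given by (21) and (22), with constants $A_\pm$, $k$ and $m_0$ that depend on the world line.*

*(c) If $\mu<\frac94$, the exponent $2+\nu$ is optimal. There are data arbitrarily close to de Sitter data, and world lines in their developments, on which $(H,\phi,\dot\phi,\rho)$ agrees with no FRW solution up to $o(a^{-2-\nu})$. In particular, agreement up to $o(a^{-3})$ fails for every $\mu\le2$.*

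When $A_\pm=0$, Eq. (21) is the ΛCDM law with curvature, and the ratio $1-\frac{16}{3\delta}$ of [3] is the exact coefficient of $m_0a^{-3}$. Otherwise the scalar modes decay more slowly than the matter, and their product adds the second term in (22). The linearized solutions of [3,4] omit this term, although it has the same dependence on $a$ as the matter.

For a focus $A_+A_-=|A_+|^2$, and the additional term generalizes the dustlike energy of an oscillating scalar field [19]. The threshold $m_*^2=2H_*^2$ is the conformal mass, which also plays a special role in Friedrich's analysis of the Einstein-scalar field system [20].

### C. String theory limit and f(R) gravity

For $\omega=-1$, the value of the low-energy string action, we have $\mu=-\frac94\delta$. With matter coupled as in (1), the de Sitter state is nonlinearly stable for $\delta<0$, and Theorem 2(b) applies for $\delta<-\frac89$. The value $\delta\approx-0.98$, which [3] obtained by attributing all dark matter to the scalar field, gives $\mu\approx2.2$ and lies in this range.

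For general $\omega$, the condition $\mu>2$ restricts the first term in (22):

$$
\Big|\frac{16}{3\delta}\Big|=\frac{12}{|3+2\omega|\,\mu}<\frac{6}{|3+2\omega|}.
$$

Thus $\delta\approx-0.98$ requires $-\frac32<\omega\lesssim-0.95$. Under the Cassini bound $\omega>4\times10^4$ [21], this enhancement of the matter density is below $7.5\times10^{-5}$.

For $\omega=0$ the theory is metric $f(R)$ gravity, with $\phi=f'>0$, $f''\ne0$ and $2V=Rf'-f$. The de Sitter state satisfies $Rf'=2f$ with $R>0$, and $\mu=4\big(f'/(Rf'')-1\big)$. By Theorem 1, the known linear criterion $0<Rf''/f'<1$ [22] implies nonlinear stability with matter and without symmetry. Theorem 2(b) applies when $0<Rf''/f'<\frac23$.

## III. Conclusions

We have shown that the de Sitter attractor of the Brans-Dicke cosmology does not depend on the FRW symmetry or on the linear approximation. If $\delta/(3+2\omega)<0$ and $0\le w\le\frac13$, every flat FRW solution with $\rho>0$ that approaches it is future stable against small inhomogeneous perturbations, including those with vorticity.

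The emergence of the matter term requires more. For $m_*^2>2H_*^2$, each dust world line follows an exact FRW solution through order $a^{-3}$. Away from the double root $\mu=\frac94$, the effective matter density is given by (22). For $m_*^2\le2H_*^2$, arbitrarily small gradients of the scalar field can destroy the agreement at that order.

These results concern the asymptotic future and do not describe the evolution at high redshift. The degenerate case $\delta=0$ and fluids with $w$ outside $[0,\frac13]$ are not covered.

## References

[1] Planck Collaboration, Astron. Astrophys. **641**, A6 (2020).

[2] C. Brans and R. H. Dicke, Phys. Rev. **124**, 925 (1961).

[3] O. Hrycyna and M. Szydłowski, Phys. Rev. D **88**, 064018 (2013), arXiv:1304.3300.

[4] O. Hrycyna, M. Szydłowski and M. Kamionka, arXiv:1404.7112.

[5] R. García-Salcedo, T. González and I. Quiros, arXiv:1504.08315.

[6] C. Santos and R. Gregory, arXiv:gr-qc/9611065; O. Hrycyna and M. Szydłowski, arXiv:1310.1961.

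[7] A. D. Rendall, Class. Quantum Grav. **21**, 2445 (2004); R. Bieli, Class. Quantum Grav. **23**, 5983 (2006).

[8] A. A. Starobinsky, JETP Lett. **37**, 66 (1983); A. D. Rendall, Ann. Henri Poincaré **5**, 1041 (2004); R. Bieli, Class. Quantum Grav. **22**, 4363 (2005).

[9] H. Friedrich, Commun. Math. Phys. **107**, 587 (1986); M. Leimbacher, arXiv:2605.03481.

[10] H. Ringström, Invent. Math. **173**, 123 (2008).

[11] I. Rodnianski and J. Speck, J. Eur. Math. Soc. **15**, 2369 (2013); J. Speck, Selecta Math. **18**, 633 (2012); C. Lübbe and J. A. Valiente Kroon, Ann. Phys. **328**, 1 (2013); T. A. Oliynyk, Commun. Math. Phys. **346**, 293 (2016).

[12] M. Hadžić and J. Speck, J. Hyperbolic Differ. Equ. **12**, 87 (2015), arXiv:1309.3502.

[13] H. Friedrich, Commun. Math. Phys. **350**, 803 (2017).

[14] G. Fournodavlos, I. Rodnianski and J. Speck, J. Amer. Math. Soc. **36**, 827 (2023).

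[15] D. Wands, K. A. Malik, D. H. Lyth and A. R. Liddle, Phys. Rev. D **62**, 043527 (2000).

[16] T. Kato, Arch. Ration. Mech. Anal. **58**, 181 (1975).

[17] J. Leray, *Hyperbolic Differential Equations* (Institute for Advanced Study, Princeton, 1953); P.-A. Dionne, J. Analyse Math. **10**, 1 (1962); Y. Choquet-Bruhat, *General Relativity and the Einstein Equations* (Oxford University Press, 2009).

[18] Y. Choquet-Bruhat and H. Friedrich, Class. Quantum Grav. **23**, 5941 (2006).

[19] M. S. Turner, Phys. Rev. D **28**, 1243 (1983).

[20] H. Friedrich, Ann. Henri Poincaré **16**, 2215 (2015).

[21] B. Bertotti, L. Iess and P. Tortora, Nature **425**, 374 (2003).

[22] V. Müller, H.-J. Schmidt and A. A. Starobinsky, Phys. Lett. B **202**, 198 (1988); L. Amendola, R. Gannouji, D. Polarski and S. Tsujikawa, Phys. Rev. D **75**, 083504 (2007).
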